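\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\qea}{q_{\rm EA}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A proof of the off-equilibrium fluctuation-dissipation relation
in random Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the off-equilibrium fluctuation-dissipation relation for the
heat-bath dynamics of the Gaussian random field Ising model, in any
dimension and at any positive temperature, including the region of
phase coexistence. The linear response has no long-term memory. Outside
a countable set of field strengths, the curve of response versus
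correlation converges uniformly to $T\chi=1-\max(C,\qea)$. The couplings
may be diluted and a second random field may be present. No growth law
and no exchange of limits is assumed. The static part of the proof shows
that the translation invariant phases of a random ferromagnet are
ordered by their magnetization. For the purely diluted and the bimodal
models we prove that the aging response to a finite probe is flat, and
for the Edwards-Anderson model we obtain an exact expression for the
memory.
\end{abstract}

\section{Introduction}

After a quench, a disordered magnet may stay out of equilibrium for all
observable times. Cugliandolo and Kurchan~\cite{CK} proposed that in
this regime the integrated response $\chi(t,t_w)$ is still a function
of the autocorrelation $C(t,t_w)$. This off-equilibrium
fluctuation-dissipation relation (OFDR) is widely used to infer the
structure of the equilibrium phase from a system that never reaches it.

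Parisi, Ricci-Tersenghi and Ruiz-Lorenzo~\cite{PRR} tested the method
on the diluted and the random field Ising models in three dimensions.
Their data approach the broken line
\begin{equation}
T\chi=S(C),\qquad S(C)=1-\max(C,\qea), \label{catA}
\end{equation}
which they call category A, while their spin glass data do not. The
evidence is numerical, and for the random field model it leaves out a
window around the critical point.

The flat part of (\ref{catA}) is usually explained by the decreasing
density of domain walls~\cite{Barrat}. This explanation is incomplete,
because the response of a single wall can grow with time~\cite{CLZ}. In
the Ising chain at zero temperature the two effects balance and the
curve is not flat~\cite{GL,LZ}. The general derivation of the link with
the statics is due to Franz, M\'ezard, Parisi and Peliti~\cite{FMPP}.
It assumes that the OFDR exists, that the equilibrium state is
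stochastically stable, and that the linear response regime is uniform
in time. Cugliandolo, Dean and Kurchan~\cite{CDK} bounded the violation
of the equilibrium theorem by the entropy production, which controls
the inclined part of the curve.

On the static side, a spin glass phase of the random field model was
excluded through a susceptibility bound in~\cite{KRZ}.
Chatterjee~\cite{Ch} proved that with Gaussian fields the overlap
concentrates for all but countably many field strengths. Itoi and
Utsunomiya~\cite{IU} treated other kinds of disorder in a uniform
field. These theorems concern the Gibbs measure of a finite box, and do
not describe the states which a quench may select. The translation
invariant states are classified for the pure model~\cite{Bo,Ra}, but we
know of no such classification in a random field.

Here we prove (\ref{catA}) for ferromagnets whose field has a Gaussian
component, however small (Theorem~\ref{main}). The response is the true
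linear one, with the probe sent to zero before the times are sent to
infinity, and the convergence is uniform in $t\ge t_w$. As far as we
know, this is the first proof of the OFDR for Ising spins on $\Z^d$ in
a region of phase coexistence.

The idea is to avoid following the domain walls. An integration by
parts, as in~\cite{FMPP}, turns the response to the whole past into a
one-time quantity. A static sum rule shows that the recent past already
accounts for all of it. In a ferromagnet the response is nonnegative,
so nothing is left for any part of the remote past. The difficulty is
that the sum rule must hold in every state that the dynamics can reach.
We obtain it from an ordering theorem for these states, which adapts
the cluster swapping method of Sheffield~\cite{Sh}.

The next section contains the general tools and the third one lists the
models. The theorems are in the fourth section, followed by the
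conclusions. The ordering theorem is proved in the Appendix.

\section{Analytical results}

We consider spins $\sigma_i=\pm1$ on $\Z^d$, $d\ge1$, at temperature
$T=1/\beta\in(0,\infty)$, with Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j
-\sum_i h_i\sigma_i,\qquad h_i=b_i+a g_i . \label{ham}
\end{equation}
The random variables $(J,b)$ are integrable, and their law is
stationary and ergodic. (The word stationary always refers to space
translations.) The $g_i$ are independent standard Gaussians,
independent of $(J,b)$, and $a\ge0$. We write $\omega=(J,b,g)$, whose
law is again ergodic. The symbol $\E$ averages over all the randomness.

We call the model \emph{ferromagnetic} if the couplings are nonnegative
and bounded, and the bonds with $J_{ij}>0$ almost surely form at most
one infinite cluster. Unless this is stated, the couplings may have any
sign.

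\subsection{Off-equilibrium fluctuation-dissipation relation}

For a finite set $\Lambda$, let $\gamma_\Lambda F$ be the Gibbs average
of $F$ over the spins in $\Lambda$, with the others held fixed, and let
$\gamma_i=\gamma_{\{i\}}$. The heat-bath dynamics has generator
$\sum_i(\gamma_i-1)$ and semigroup $P_t$. We allow any initial
condition such that $(J,b,\sigma(0))$ is stationary and independent of
$g$. The usual quench from infinite temperature is an example. The
joint law of $(\omega,\sigma(t))$ is denoted by $\nu_t$.

We use two standard properties~\cite{Li}. First, information travels at
finite speed, uniformly in $\omega$. Thus the dynamics at a fixed time
is locally approximated by that of a large box, and
\begin{equation}
\sum_j\osc_j(P_u\sigma_0)\le 2e^{2du}, \label{speed}
\end{equation}
where $\osc_jF$ is the supremum, over $\omega$ and $\sigma$, of the
change of $F$ when $\sigma_j$ is flipped. Second, in a ferromagnet
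$P_u\sigma_0$ is an increasing function of the spins.

Put $F=P_{t-s}\sigma_0$. The autocorrelation is
$C(t,s)=\E[\sigma_0(t)\sigma_0(s)]=\nu_s(\sigma_0F)$. The integrated
response $\chi(t,t_w)$ is the derivative at $\epsilon=0$ of
$\E\,\sigma_0(t)$, when $\epsilon$ is added to the field at the origin
from time $t_w$ on. It equals the zero amplitude limit of the response
to the random probe used in~\cite{PRR}. Duhamel's formula gives
\begin{equation}
\chi(t,t_w)=\int_{t_w}^tR(t,s)\,ds,\qquad
TR(t,s)=\nu_s\big(\gamma_0(\sigma_0F)-\gamma_0\sigma_0\,\gamma_0F\big).
\label{resp}
\end{equation}
In a ferromagnet the last expression is a covariance of two increasing
functions of one spin, so that
\begin{equation}
R(t,s)\ge0 . \label{pos}
\end{equation}
Since $g_0$ acts from time zero and does not affect the initial
condition, Gaussian integration by parts gives, for $a>0$,
\begin{equation}
\chi(t,0)=\nu_t(g_0\sigma_0)/a . \label{ibp}
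\end{equation}

We measure the distance from local equilibrium by
$D(t)=\|\nu_t-\nu_t\gamma_0\|$, where $\|\cdot\|$ is the supremum over
test functions bounded by one. Differentiating $C$, all the terms with
$i\ne0$ cancel and
$\partial_sC=\nu_s(\gamma_0(\sigma_0F)-\sigma_0\gamma_0F)$. Therefore
$\partial_sC-TR=-(\nu_s-\nu_s\gamma_0)(\sigma_0\gamma_0F)$, and
\begin{equation}
\big|T\chi(t,t_w)-1+C(t,t_w)\big|\le\int_{t_w}^tD(s)\,ds . \label{fdt}
\end{equation}
This is a version of the bound of~\cite{CDK}. The next lemma is a
uniform version, with disorder, of the entropy argument of
Holley~\cite{Ho} (see also~\cite{JK}).

\begin{lemma}\label{relax}
There is a function $\delta(t)\to0$, independent of the initial
condition, such that $D(t)\le\delta(t)$.
\end{lemma}

\begin{proof}
Take the cube $\Lambda=\{1,\dots,n\}^d$ with free boundary conditions
and Gibbs measure $\mu$. For fixed $\omega$, let $\rho_t$ be the law of
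the dynamics in $\Lambda$ started from the restriction of $\sigma(0)$.
With $H(\cdot|\cdot)$ the relative entropy, put $H_t=H(\rho_t|\mu)$ and
$I_t=\sum_iH(\rho_t|\rho_t\gamma_i)$. If $\varphi=d\rho_t/d\mu$, the
inequality $\gamma_i\log\varphi\le\log\gamma_i\varphi$ gives
\begin{equation}
\dot H_t=\sum_i\mu\big((\gamma_i\varphi-\varphi)\log\varphi\big)\le-I_t .
\label{diss}
\end{equation}

Given the other spins, each value of $\sigma_i$ has probability at
least $e^{-k_i}$, where $k_i=\log2+2\beta(|h_i|+\sum_j|J_{ij}|)$. The
relative entropy of the marginals on any set $U$ is thus at most
$\sum_{i\in U}k_i$. Fix $\ell$, and let $U$ consist of the sites of
$\Lambda$ which have a coordinate divisible by $\ell$ or touch a bond
with $|J_{ij}|>\ell$. Given the spins in $U$, the measure $\mu$
factorizes over blocks of at most $\ell^d$ sites. The density of each
factor with respect to a suitable product measure is bounded above and
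below in terms of $\ell,d,\beta$ only.

For a product measure the relative entropy is at most the sum of the
conditional relative entropies of the coordinates. A bounded change of
density costs only a constant factor in this inequality, by the
perturbation argument of~\cite{HS87}. We apply it to the blocks and
then within each block. The chain rule yields
$H_t\le\sum_Uk_i+A_\ell I_t$, with $A_\ell$ nonrandom and independent
of $n$. With (\ref{diss}) this gives
\[
H_t\le\sum_{i\in U}k_i+e^{-t/A_\ell}\sum_{i\in\Lambda}k_i .
\]
As $\ell\to\infty$, $|\Lambda|^{-1}\E\sum_Uk_i$ tends to zero uniformly
in $n$. Hence $\E H_t\le f(t)|\Lambda|$ for some $f(t)\to0$ which
depends neither on $n$ nor on the initial condition.

Now put $\alpha_i=\rho_t(1-\gamma_i)$ and
$\Delta(t)=|\Lambda|^{-1}\sum_i\E\|\alpha_i\|$. Pinsker's inequality
and (\ref{diss}) give $\int_{t-1}^t\Delta^2\le2f(t-1)$. Since
$\gamma_j$ commutes with $\gamma_i$ unless $j$ is a neighbor of $i$
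($j\sim i$),
\[
\dot\alpha_i=\alpha_i\sum_{j\not\sim i}(\gamma_j-1)
-\sum_{j\sim i}\alpha_j(1-\gamma_i).
\]
The first term generates a Markov semigroup, which contracts the norm.
So $\Delta(t)\le\Delta(s)+4d\int_s^t\Delta$, and
$\Delta(t)\le e^{4d}\Delta(s)$ for $t-1\le s\le t$. We conclude that
$\Delta(t)^2\le2e^{8d}f(t-1)=:\delta(t)^2$ for $t\ge1$.

Finally, let $F(\omega,\sigma)$ depend on finitely many spins, with
$|F|\le1$. By stationarity and the finite speed of propagation,
$(\nu_t-\nu_t\gamma_0)(F)$ is the limit as $n\to\infty$ of the average
of its finite volume translates. It is therefore at most $\delta(t)$.
Such functions determine the norm.
\end{proof}

\subsection{Link between the statics and the dynamics}

A \emph{state} is a stationary joint law $\nu$ of $(\omega,\sigma)$,
with the given law of $\omega$, such that $\nu\gamma_\Lambda=\nu$ for
all finite $\Lambda$. It is enough to check this for single
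sites~\cite[Theorem 1.33]{Ge}. Let $\G$ be the set of states. In any
state the following limits along growing cubes exist, by the reverse
martingale theorem and the ergodic theorem:
\[
m_i=\lim_\Lambda\gamma_\Lambda\sigma_i,\qquad
M=\lim_\Lambda\frac1{|\Lambda|}\sum_{i\in\Lambda}\sigma_i .
\]
Thus $m_i$ is the local magnetization of the pure state to which
$\sigma$ belongs. The Edwards-Anderson parameter of $\nu$ is
$q(\nu)=\nu(m_0^2)$.

Every state is reversible for the dynamics. By the spectral theorem
$P_u\sigma_0$ converges in $L^2(\nu)$ to the projection of $\sigma_0$
on the functions of zero Dirichlet form. These are the functions
unchanged by any finite set of flips, so the projection is
$m_0$~\cite{HS76,Li}. Consequently
\begin{equation}
C_\nu(u):=\nu(\sigma_0P_u\sigma_0)\ \downarrow\ q(\nu)
\qquad(u\to\infty). \label{plateau}
\end{equation}

Convergence of joint laws will mean convergence on all functions $F$
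which are measurable in $\omega$, depend on finitely many spins, and
have $\E\sup_\sigma|F|<\infty$. Since the law of $\omega$ is fixed,
every sequence has a convergent subsequence. By Lemma~\ref{relax}, if
$t_n\to\infty$ then every limit $\nu$ of $\nu_{t_n}$ is a state, even
when the initial condition depends on $n$. States are invariant in
time, so $\nu_{t_n}\to\nu$ implies $\nu_{t_n+u}\to\nu$ for each fixed
$u$ of either sign. It also implies
$C(t_n+v,t_n+u)\to C_\nu(v-u)$ for $v\ge u$. Combining this with
(\ref{ibp}) and (\ref{fdt}), we obtain for $a>0$ and fixed $K$
\begin{equation}
\lim_{n\to\infty}T\int_0^{t_n-K}R(t_n,s)\,ds
=\frac Ta\,\nu(g_0\sigma_0)-1+C_\nu(K). \label{key}
\end{equation}

The correlation between two distant times cannot exceed the plateau.

\begin{lemma}\label{corr}
If $s_n\to\infty$ and $t_n-s_n\to\infty$, then
$\limsup_nC(t_n,s_n)\le\sup_{\nu\in\G}q(\nu)$.
\end{lemma}

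\begin{proof}
Let $t-s\ge2K$. For $0\le u\le K$ put $f_u=P_u\sigma_0$,
$G_u=P_{t-s-u}\sigma_0$ and $\Phi(u)=\nu_{s+u}(f_uG_u)$, so that
$\Phi(0)=C(t,s)$. Omitting the index $u$, we have
$\Phi'=\sum_j\nu_{s+u}(W_j)$ with
\[
W_j=\gamma_j(fG)+G\gamma_jf-f\gamma_jG-fG .
\]
This expression is linear in $f$ and vanishes if $f$ does not depend on
$\sigma_j$. We may therefore replace $f$ by $f-\gamma_jf$. This shows
that $|W_j|\le3\osc_jf$ and $\gamma_jW_j=0$. By (\ref{speed}),
$|\Phi'(u)|\le6e^{2du}D(s+u)$.

Next, $G_K=P_{t-s-2K}f_K$, so $G_K^2\le P_{t-s-2K}(f_K^2)$ and
\[
\Phi(K)^2\le\nu_{s+K}(f_K^2)\,\nu_{t-K}(f_K^2).
\]
Along a subsequence, $\nu_{s_n}\to\nu$ and $\nu_{t_n}\to\nu'$. By
reversibility $\nu(f_K^2)=C_\nu(2K)$. The upper limit of $C$ along this
subsequence is then at most $[C_\nu(2K)\,C_{\nu'}(2K)]^{1/2}$. Let
$K\to\infty$.
\end{proof}

It remains to compute $\nu(g_0\sigma_0)$. The pressure
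$p(a)=\lim|\Lambda|^{-1}\E\log Z_\Lambda$ exists and is convex in $a$.
It does not depend on the boundary condition, which changes
$\E\log Z_\Lambda$ only by a surface term. By Jensen's inequality,
\[
\log Z_\Lambda(a')-\log Z_\Lambda(a)\ge
\beta(a'-a)\sum_{i\in\Lambda}g_i\,\gamma_\Lambda\sigma_i .
\]
Averaging over a boundary condition drawn from $\nu\in\G$ shows that
$\beta\nu(g_0\sigma_0)$ is a subgradient of $p$ at $a$. We call $a>0$
\emph{regular} if $p$ is differentiable there. For fixed $T$ and fixed
law of $(J,b)$, all but countably many values are regular. At a regular
value, every state satisfies
\begin{equation}
\nu(g_0\sigma_0)=Tp'(a)=\beta a\,(1-\bar q), \label{qbar}
\end{equation}
where $\bar q$ is the limit of the mean overlap of two replicas in a
free box. The second equality follows from integration by parts in the
box and the convergence of derivatives of convex functions.

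Equation (\ref{qbar}) involves the mean overlap, whereas
(\ref{plateau}) involves the self-overlap. To relate them we compare
two replicas. A \emph{pair} is a stationary law of
$(\omega,\sigma,\sigma')$, with the given law of $\omega$, which is
invariant when either configuration is resampled by any
$\gamma_\Lambda$.

\begin{proposition}[Ordering]\label{order}
In a ferromagnetic model, with any $a\ge0$, every pair satisfies
\begin{equation}
\E|m_0-m_0'|=\E|M-M'| . \label{ord}
\end{equation}
Almost surely, $M\ge M'$ implies $m_i\ge m_i'$ for all $i$. In
particular $M=M'$ implies $m_i=m_i'$ for all $i$.
\end{proposition}

The proof is in the Appendix. We use it to derive the static
fluctuation-dissipation theorem inside an arbitrary state. One cannot
integrate by parts directly, since the choice of the state may depend
on $g$ in an unknown way. We shall select the same state again by a
rule which does not involve $g$.

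\begin{proposition}[Sum rule]\label{sum}
In a ferromagnetic model with $a>0$, every state satisfies
\begin{equation}
\nu(g_0\sigma_0)=\beta a\,\big(1-q(\nu)\big). \label{sumrule}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta>0$. Conditioning $\nu$ on $M$ lying in a given interval
produces another state. Indeed $M$ is unchanged by translations and by
finitely many flips, and the law of $\omega$ is preserved because it is
ergodic. Both sides of (\ref{sumrule}) are affine in $\nu$. We may thus
assume that $|M-M_*|\le\eta$ for a constant $M_*$, provided that we
prove (\ref{sumrule}) up to an error which vanishes with $\eta$,
uniformly in $\nu$.

Let $M_B$ be the magnetization per site in a cube $B$, chosen so large
that $\nu(|M_B-M_*|)\le2\eta$. In a cube $\Lambda$ of side $n$, with
free Gibbs measure $\mu$, define
\[
V(\sigma)=\sum_{x:\,x+B\subset\Lambda}|M_{x+B}-M_*|,\qquad
\hat\mu=\frac{e^{-\lambda V}\mu}{\mu(e^{-\lambda V})},\qquad
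\lambda=n^{-1/2}.
\]
Let $\nu^\omega$ be the law of $\sigma$ given $\omega$. On $\Lambda$ it
is a mixture of Gibbs measures with boundary conditions, so
$\mu\ge e^{-cn^{d-1}}\nu^\omega$ there, with $c$ a constant. Using
$H(\hat\mu|\mu)\ge0$ and Jensen's inequality,
\[
\lambda\hat\mu(V)\le-\log\mu(e^{-\lambda V})
\le cn^{d-1}+\lambda\nu^\omega(V).
\]
Hence $n^{-d}\,\E\hat\mu(V)\le2\eta+cn^{-1/2}$. Since $V$ does not
depend on $g$, we also have
\[
\E[g_x\hat\mu(\sigma_x)]=\beta a\,\E[1-\hat\mu(\sigma_x)^2].
\]

Draw $\sigma',\sigma''$ independently from $\hat\mu$, move the origin
to a uniform point of $\Lambda$, and take a subsequential limit as
$n\to\infty$. The limit law is stationary. One flip changes $V$ by at
most $2$, so the single site conditional laws of $\hat\mu$ in the bulk
differ from $\gamma_i$ by $O(\lambda)$. The limit is therefore a pair.
It satisfies $\E|M'-M_*|\le\E|M'_B-M_*|\le2\eta$, the same bound for
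$M''$, and
\[
\E[g_0m_0']=\E[g_0\sigma_0']=\beta a\,(1-\E\,\sigma_0'\sigma_0'')
=\beta a\,(1-\E\,m_0'm_0'').
\]

Now draw $\sigma$ from $\nu^\omega$, independently of
$(\sigma',\sigma'')$ given $\omega$. Then $(\sigma,\sigma')$ and
$(\sigma,\sigma'')$ are pairs. By (\ref{ord}), both $\E|m_0-m_0'|$ and
$\E|m_0-m_0''|$ are at most $3\eta$. It follows that
$|\E\,m_0'm_0''-q(\nu)|\le6\eta$ and, by Cauchy-Schwarz, that
$|\E[g_0(m_0-m_0')]|\le\sqrt{6\eta}$. So (\ref{sumrule}) holds up to
$6\beta a\eta+\sqrt{6\eta}$.
\end{proof}

Comparing (\ref{qbar}) and (\ref{sumrule}), at a regular value of $a$
all the states of a ferromagnet have the same parameter
\begin{equation}
q(\nu)=\bar q=1-\frac{p'(a)}{\beta^2a}=:\qea . \label{qea}
\end{equation}
This is the mean square of the local magnetizations. In general it
exceeds the square of the spontaneous magnetization.

\section{The models}

The following models are special cases of (\ref{ham}).
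\begin{description}
\item[Gaussian RFIM.] The random field Ising model with $J_{ij}=1$,
$b_i=0$ and $a>0$. For $d\ge3$, low temperature and small $a$ it has
coexisting phases~\cite{BrK}.
\item[SDIM.] The site-diluted model, with $J_{ij}=\epsilon_i\epsilon_j$
for independent $\epsilon_i\in\{0,1\}$ and no field. We leave a free
spin on each empty site. There is at most one infinite
cluster~\cite{BuK}.
\item[Bimodal RFIM.] Here $J_{ij}=1$, the $b_i=\pm h_r$ are independent
and symmetric, and $a=0$.
\item[EA.] The Edwards-Anderson model, with independent symmetric
couplings, for instance Gaussian or $\pm1$.
\end{description}
The first three are ferromagnetic, and the last three are those
simulated in~\cite{PRR}.

\section{Rigorous results}

\subsection{Gaussian random field Ising model}

Our main result applies to the Gaussian RFIM. It also applies to the
SDIM and the bimodal RFIM once an arbitrarily weak Gaussian field is
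added.

\begin{theorem}\label{main}
Consider a ferromagnetic model with $a>0$, in any dimension and at any
temperature $T>0$.
\begin{enumerate}
\item[(i)] The linear response has no long-term memory:
\begin{equation}
\lim_{K\to\infty}\ \sup_{t\ge K}\ \int_0^{t-K}|R(t,s)|\,ds=0 .
\label{nomem}
\end{equation}
\item[(ii)] If $a$ is regular, the OFDR holds with the function
(\ref{catA}) and with $\qea$ given by (\ref{qea}):
\begin{equation}
\lim_{t_w\to\infty}\ \sup_{t\ge t_w}\
\Big|T\chi(t,t_w)-1+\max\big(C(t,t_w),\qea\big)\Big|=0 .
\label{ofdr}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $A(t,K)=T\int_0^{t-K}R(t,s)\,ds$. By (\ref{pos}) we may drop
the absolute value in (\ref{nomem}), and $A$ is nonincreasing in $K$.
Suppose that $A(t_n,K_n)\ge\epsilon>0$ for some $t_n\ge K_n\to\infty$.
Pass to a subsequence along which $\nu_{t_n}\to\nu\in\G$. For each
fixed $K$, (\ref{key}) and the sum rule give
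\[
\epsilon\le\lim_nA(t_n,K)=C_\nu(K)-q(\nu).
\]
For large $K$ this contradicts (\ref{plateau}).

(ii) Take any sequences $t_n\ge s_n\to\infty$. It suffices to show that
the expression in (\ref{ofdr}), evaluated at $(t_n,s_n)$, tends to zero
along a subsequence. We may assume that $\nu_{s_n}\to\nu$ and
$t_n-s_n\to u\in[0,\infty]$.

If $u<\infty$, then $T\chi-1+C\to0$ by (\ref{fdt}) and
Lemma~\ref{relax}. Moreover $C(t_n,s_n)\to C_\nu(u)\ge\qea$, since
$|\partial_tC|\le2$. This proves the claim in this case.

If $u=\infty$, write $T\chi(t_n,s_n)=T\chi(t_n,0)-A(t_n,t_n-s_n)$. The
first term tends to $1-\qea$ by (\ref{ibp}), (\ref{qbar}) and
(\ref{qea}). The second tends to zero by part (i). Finally
$\max(C,\qea)\to\qea$ by Lemma~\ref{corr}.
\end{proof}

Part (i) has no exceptional parameters. It says that $\chi(t,t_w)$
becomes independent of $t_w$ as soon as $t-t_w$ is large, and this
holds also at a critical point. Regularity is used only to fix the
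height of the flat part. By (\ref{sumrule}) and the subgradient
property, that height is the same in all states unless $p$ has a kink.

The theorem concerns the integrated curve. It allows the ratio
$TR/\partial_sC$ to be nontrivial on a range of $C$ that shrinks to a
point, as is expected in critical dynamics.

\subsection{Site-diluted and bimodal models}

Proposition~\ref{order} needs no Gaussian field. For any pair, let $Q$
be the overlap, i.e.\ the spatial average of $\sigma_i\sigma_i'$. Let
$Q_{\rm self}$ be the spatial average of $m_i^2$. Translation invariant
events are almost surely determined by $\omega$ and the spins outside
any finite set. Hence $Q$ and $M$ are also the spatial averages of
$m_im_i'$ and of $m_i$. All the differences $m_i-m_i'$ have the same
sign, and so
\begin{equation}
|Q-Q_{\rm self}|\le|M-M'|\qquad\text{almost surely.} \label{norsb}
\end{equation}
Two replicas with the same magnetization therefore have the same local
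magnetizations, and their overlap is the self-overlap. In this sense
the translation invariant states of the SDIM and of the bimodal RFIM
never break the replica symmetry. This holds at every temperature and
in zero uniform field, including the ordered phase and the critical
window left open in~\cite{PRR}.

For the dynamics we follow the protocol of the simulations. The system
evolves with $a=0$ up to time $t_w$, and then a Gaussian probe of
finite amplitude $a$ is switched on. One measures
$\chi_a(t,t_w)=\E[g_0\sigma_0(t)]/a$.

\begin{theorem}\label{probe}
For any ferromagnetic model and any regular probe amplitude $a$,
\begin{equation}
\lim_{u\to\infty}\ \sup_{t_w\ge0}\
\big|T\chi_a(t_w+u,t_w)-1+\qea(a)\big|=0, \label{flat}
\end{equation}
where $\qea(a)$ is given by (\ref{qea}). It is also the plateau of the
autocorrelation at late times in the same run. If the model with $a=0$
almost surely has a unique Gibbs measure, then $\qea(a)$ tends to the
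Edwards-Anderson parameter of that measure as $a\to0$.
\end{theorem}

\begin{proof}
The configuration at time $t_w$ is an allowed initial condition for the
model with the probe. Lemma~\ref{relax} is uniform in the initial
condition. So for any $u_n\to\infty$ and any waiting times, the limit
laws at time $t_w+u_n$ are states of that model. Equations (\ref{qbar})
and (\ref{qea}) give (\ref{flat}). The late time autocorrelations are
the functions $C_\nu(K)$. These decrease to $\qea(a)$, uniformly on the
compact set $\G$ by Dini's theorem.

Let $m^\pm_\Lambda$ be the magnetization at the origin with plus or
minus boundary conditions on $\Lambda$. In any state
$m^-_\Lambda\le m_0\le m^+_\Lambda$, so
\[
\big|\qea(a)-\E(m^+_\Lambda)^2\big|\le2\,\E(m^+_\Lambda-m^-_\Lambda).
\]
For fixed $\Lambda$ the expectations are continuous in $a$. Let
$a\to0$ and then $\Lambda\uparrow\Z^d$. Under uniqueness the right side
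tends to zero and $\E(m^+_\Lambda)^2$ tends to the stated limit.
\end{proof}

Thus the whole aging branch is flat, at the height where the
equilibrium line meets the plateau. This is the equality
$T\chi_0=1-\qea$ which \cite{PRR} uses as the test for category A, with
both sides taken in the presence of the probe. The last statement of
the theorem covers the Griffiths phase.

\subsection{Edwards-Anderson model}

Without (\ref{pos}) and the sum rule, the memory need not vanish.
However, (\ref{plateau}), (\ref{key}) and (\ref{qbar}) hold for
couplings of any sign. Substituting the last one into (\ref{key}) gives
the following formula.

\begin{theorem}\label{ea}
Let the couplings be arbitrary and let $a$ be regular. Then
$T\chi(t,0)\to1-\bar q$. If $t_n\to\infty$ and $\nu_{t_n}\to\nu$, then
\begin{equation}
\lim_{K\to\infty}\lim_{n\to\infty}T\int_0^{t_n-K}R(t_n,s)\,ds
=q(\nu)-\bar q . \label{memory}
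\end{equation}
\end{theorem}

The total memory is the gap between the self-overlap of the state
reached and the mean equilibrium overlap. This is the first moment of
the relation of~\cite{FMPP}, here obtained for the linear response
without assuming the OFDR. We do not determine whether the gap is
positive in the EA model. Replica symmetry breaking has recently been
proved for local overlaps as $d\to\infty$~\cite{ALMP}, but the question
at fixed $d$ is open.

\section{Conclusions}

We have proved that the curve measured in~\cite{PRR} is the exact long
time limit for Ising ferromagnets in a Gaussian random field. The flat
branch follows from a sum rule and the positivity of the response. It
does not depend on how the domains grow, and the linear response needs
no assumption of uniformity in time.

Some questions remain. We obtain no rate of convergence, and we do not
show how far $C(t,t_w)$ travels along the flat branch. Without a
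Gaussian component in the field, our dynamical result is for a finite
probe. In the ordered phase of the purely diluted and bimodal models we
have not proved that $\qea(a)$ is continuous at $a=0$, nor that the
limits $a\to0$ and $t\to\infty$ commute.

\section*{Appendix}

We prove Proposition~\ref{order}. Swapping the clusters on which two
replicas disagree goes back to van den Berg~\cite{vdB}.
Sheffield~\cite{Sh} combined the swap of infinite clusters with the
Burton-Keane argument~\cite{BuK} to order the phases of random
surfaces, and we follow his plan. A related representation of the RFIM
is used in~\cite{AHP}.

\paragraph{Bond representation.}
Put $\phi_i=(\sigma_i+\sigma_i')/2$ and
$\tau_i=(\sigma_i-\sigma_i')/2$. Given $\omega$ and the spins, open
each bond with $\tau_i\tau_j=1$ independently with probability
$1-e^{-4\beta J_{ij}}$, and leave all other bonds closed. Call the
resulting configuration of spins and bonds $\xi$. Its weight has a
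factor $e^{2\beta h_i\phi_i}$ for each site, and for each bond a factor
\[
e^{2\beta J_{ij}(\phi_i\phi_j-|\tau_i\tau_j|)}\ \text{ if closed},\qquad
2\sinh(2\beta J_{ij})\,\mathbf 1\{\tau_i\tau_j=1\}\ \text{ if open}.
\]
The two bond factors add up to
$e^{\beta J_{ij}(\sigma_i\sigma_j+\sigma_i'\sigma_j')}$, as they
should. The variable $\tau$ is constant on each open cluster, and
\emph{reversing $\tau$ on a whole cluster changes no factor}.

The \emph{inside} $\xi_\Lambda$ of a finite set $\Lambda$ consists of
its spins and of the bonds that touch it. Given $\omega$ and everything
else, its law is
\[
\pi_\Lambda^z(\xi_\Lambda)=W(\xi_\Lambda,z)/Z_\Lambda(z).
\]
Here $z$ denotes the spins of both replicas on the outer boundary
$\partial\Lambda$, and $W$ is the product of the inside factors. The
couplings are bounded, so $Z_\Lambda(z)/Z_\Lambda(z')\le
e^{c|\partial\Lambda|}$ for all $z,z'$.

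Let $\tilde\xi$ be obtained from $\xi$ by setting $\tau=+1$ on every
infinite open cluster. The law of $(\omega,\tilde\xi)$ is stationary.

\paragraph{Step 1: the swap has a surface cost.}
Let $\Lambda$ be a cube, and let $Y$ be the set of sites of
$\partial\Lambda$ that lie in infinite clusters of $\xi$ with
$\tau=-1$. A site of $\Lambda$ is reversed exactly when it is joined to
$Y$ by open inside bonds. So $Y$ and the new values $(y,z)$ of the
inside and the boundary determine the old values $(y^Y,z^Y)$, and
$W(y^Y,z^Y)=W(y,z)$. For given $Y$ and $\omega$, the old values have
probability at most
\[
W(y,z)/Z_\Lambda(z^Y)\le e^{c|\partial\Lambda|}\,\pi^z_\Lambda(y).
\]
There are at most $2^{|\partial\Lambda|}$ choices of $Y$ and
$4^{|\partial\Lambda|}$ choices of $z$. For every set $E$ of inside
configurations, which may depend on $\omega$, we get
\begin{equation}
\Prob(\tilde\xi_\Lambda\in E\mid\omega)\le
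e^{c'|\partial\Lambda|}\max_z\pi_\Lambda^z(E). \label{transfer}
\end{equation}

\paragraph{Step 2: $\tilde\xi$ has the same conditional laws $\pi$.}
Let $B$ be finite, and let $F(\omega,\xi)$ be bounded and depend on
finitely many spins and bonds. Put $G=F-\pi_BF$, where $\pi_B$
resamples the inside of $B$. Consider the translates of $G$ along a
sublattice, keeping those supported well inside $\Lambda$. Take the
sublattice so sparse that their supports, together with the
corresponding translates of $B$ and of its boundary, are disjoint.

Under $\pi^z_\Lambda$, and given everything except the insides of the
translates of $B$, these variables are independent and centered. By
Hoeffding's inequality their average exceeds $\epsilon$ in absolute
value with probability at most $2e^{-c''|\Lambda|}$, where $c''>0$
depends on $\epsilon$ and $G$ but not on $z$, $\omega$ or $\Lambda$. By
(\ref{transfer}), the same average evaluated at $\tilde\xi$ tends to
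zero in probability as $\Lambda$ grows. It is bounded, so stationarity
gives $\E\,G(\omega,\tilde\xi)=0$. This is the claim.

\paragraph{Step 3: there is at most one infinite open cluster.}
The number $N$ of infinite open clusters is the same in $\xi$ and in
$\tilde\xi$, and we work with the latter. All its infinite clusters
have $\tau=+1$, and all lie in the unique infinite cluster of positive
couplings. Any two or three of them are therefore met by a finite
connected graph $\Gamma$ of positive couplings. There are countably
many such graphs, so we may work with a fixed one. Let $B$ be its set
of sites.

Modify the inside of $B$ as follows. Set $\tau=+1$ on $B$, open the
bonds of $\Gamma$, and close every bond that joins $B$ to an outside
site with $\tau=-1$. The new configuration has positive weight. The
bonds that were closed belonged to finite clusters. Thus the infinite
clusters that meet $B$ are merged, and no infinite cluster is cut or
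created.

Suppose that $2\le N<\infty$ with positive probability. Since $N$ is
translation invariant, it is almost surely determined by $\omega$ and
the outside of $B$: approximate it by a local function and translate
that function far away. By Step 2, $N$ is then the same for all insides
of positive weight. But the modification lowers $N$, a contradiction.

Suppose that $N=\infty$ with positive probability, and apply the
modification to three clusters. By Step 2, with positive probability
$\Gamma$ is open and the removal of $B$ leaves at least three infinite
components of its cluster. Among disjoint translates of $B$ along a
sublattice, contract to a point each one that has this property. These
points are trifurcations, and the counting argument of~\cite{BuK}
bounds their number in a cube by a constant times its surface. By
stationarity their expected number is proportional to the volume, again
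a contradiction. Hence $N\le1$.

\paragraph{Step 4: conclusion.}
Return to $\xi$. Let $\varepsilon$ be the value of $\tau$ on the
infinite cluster, with $\varepsilon=0$ if there is none. By the
reversal symmetry, a cluster of the origin that does not reach
$\partial\Lambda$ contributes nothing to
$\pi_\Lambda\tau_0=(\gamma_\Lambda\sigma_0-\gamma_\Lambda\sigma_0')/2$.
Letting $\Lambda$ grow,
\[
\E|m_0-m_0'|\le2\,\Prob(0\leftrightarrow\infty).
\]
Reversing a finite cluster does not change $\varepsilon$, so
$\E[\varepsilon\tau_0]=\Prob(0\leftrightarrow\infty)$. Since
$\varepsilon$ is translation invariant, the ergodic theorem gives
\[
2\,\Prob(0\leftrightarrow\infty)=\E[\varepsilon(\sigma_0-\sigma_0')]
=\E[\varepsilon(M-M')]\le\E|M-M'| .
\]

Conversely, $\theta=\operatorname{sgn}(M-M')$ is unchanged by
translations and by finitely many flips. Therefore
\[
\E|M-M'|=\E[\theta(\sigma_0-\sigma_0')]=\E[\theta(m_0-m_0')]
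\le\E|m_0-m_0'| .
\]
All these inequalities must be equalities. This proves (\ref{ord}) and
shows that $|m_0-m_0'|=\theta\,(m_0-m_0')$ almost surely. By
stationarity the same holds at every site. \hfill$\square$

\end{document}
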